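# An exact crossover law between the driven and interaction regimes of quantum vortex reconnections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum distance δ between two reconnecting quantum vortices varies linearly in time when the vortices are driven, and as a square root when their interaction dominates. This crossover has so far rested on dimensional analysis and simulations. Here we derive it from the vortex filament equations, for any crossing angle, in the limit of thin cores. We prove that δ obeys a closed Abel integral equation with a logarithmic force. From this equation we obtain the prefactor of the square-root approach and the crossover length in closed form. We also prove that a single parameter-free function joins the two regimes, whether the vortices are driven externally or by their own curvature.

## Reconnections of quantised vortex lines

In superfluid helium and atomic condensates, vorticity is carried by thin lines of fixed circulation κ. Two lines that meet exchange strands. These events sustain quantum turbulence [1], occur in the Gross–Pitaevskii (GP) equation [2], and have been observed in both systems [3,4]. The usual diagnostic is the minimum distance δ as a function of the time $\tau=t_r-t$ left before reconnection.

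Galantucci, Baggaley, Parker and Barenghi [5] identified two regimes,

$$\delta\simeq A(\kappa\tau)^{1/2}\quad\text{(interaction)},\qquad \delta\simeq V\tau\quad\text{(driven)},$$

where $V$ is a speed set by curvature, boundaries or density gradients. They found a crossover between the two in GP and vortex filament (VF) simulations. Their dimensional argument leaves $A$, the crossover length and the shape of the crossover undetermined.

## Is there a universal crossover?

Existing theory concerns the square-root regime alone. Inside the cores this regime follows from the linear Schrödinger equation [6], with prefactors that are free parameters of the local solution [7]. GP solutions that display it have been constructed rigorously [8].

Outside the cores, simulations show a nearly antiparallel pyramid [9]. Boué *et al.* [10] computed $A$ for an approximate self-similar pyramid, and self-similar filament pairs were also studied in [11,12]. Rigorous collisions are known for a model of almost parallel filaments [13]. Successive stages of the approach were described numerically in [14], and recent experiments and simulations give $A\approx0.4$–$0.6$ [15]. To our knowledge, the crossover has not been derived from an equation of motion.

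We give such a derivation. Let θ be the angle between the vortices and let Λ be the logarithm in the local induction law. For $\Lambda\to\infty$ we find

$$A=\frac{2\sqrt2\,\pi\,g(\theta)}{\Lambda^{3/2}},\qquad g(\theta)=\frac{1+\cos^2\theta}{\sin^3\theta}.\tag{1}$$

For vortices arriving from far away, the approach follows

$$\delta=\delta_c\,\Phi\!\left(\frac{V\tau}{\delta_c}\right),\qquad \delta_c=\frac{A^2\kappa}{2V}=\frac{4\pi^2g^2}{\Lambda^3}\frac{\kappa}{V},\tag{2}$$

where Φ contains no parameter. This curve satisfies

$$V\tau+A\sqrt{\kappa\tau}\;\le\;\delta\;\le\;V\tau+2A\sqrt{\kappa\tau}.\tag{3}$$

The coefficient $A$ is attained as $\tau\to0$ and the coefficient $2A$ as $\tau\to\infty$. Theorems 1 and 2 make these statements precise. They are proved in the Supporting Information (SI).

## Asymptotic analysis

We use the VF equations in Schwarz's local/nonlocal form [1], with a smooth cutoff. Two curves $X_j(s,t)$, with arclength $s$ and tangents $T_j=X_j'$, move up to tangential terms by

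$$\partial_tX_j=\frac{\kappa\Lambda}{4\pi}T_j\times T_j'+\frac{\kappa}{4\pi}\sum_{k=1}^2\int\nabla\Gamma_{jk}\big(X_j(s)-X_k(\sigma)\big)\times X_k'(\sigma)\,d\sigma+U_j .\tag{4}$$

The mutual kernel is the exact Biot–Savart one, $\Gamma_{12}=\Gamma_{21}=1/|x|$. The self-induction kernel is $\Gamma_{jj}=(|x|^2+\mu^2)^{-1/2}$. Scales between the core radius $a_0$ and the cutoff μ are represented by $\Lambda\simeq\ln(\mu/a_0)$. The constant velocities $U_j$, which may vanish, represent extrinsic driving.

Put $\varepsilon=2/\Lambda$. We measure lengths in units of the initial distance $\delta_0$ and times in units of

$$t_0=\frac{\pi\Lambda^3\delta_0^2}{4\kappa}.$$

Let $e_1,e_2$ be horizontal unit vectors with $e_1\cdot e_2=\cos\theta$, where $0<\theta<\pi$, and let $z_1=-z_2=\hat z$. The skew lines $S_j(s)=se_j+z_j/2$ bend each other slightly. SI.1 constructs a nearby pair $X^0$ in which line tension balances this bending out to distances of order $\varepsilon^{-4}$.

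We take smooth initial curves $X^0+w$ such that

$$\|w'\|_{L^2}\le M_0\varepsilon,\qquad w_j(\eta/\varepsilon^2)\to u_j^0(\eta)\ \text{ locally uniformly},\tag{5}$$

with $u^0_j\perp e_j$ and $u_j^0(0)=0$. The profiles $u_j^0$ describe the large-scale shape of the vortices, and any smooth compactly supported choice is allowed. No symmetry or self-similarity is assumed.

Without interaction, these profiles would evolve as linear Kelvin waves. With $J_j=e_j\times{}$, the distance would then be

$$h(t)=1+\sum_j z_j\cdot\Big[\big(e^{tJ_j\partial_\eta^2}u_j^0\big)(0)+tU_j\Big].$$

For example, $w=0$ and $U_1-U_2=-V\hat z$ give $h=1-Vt$.

**Theorem 1.** *Fix θ, μ, $M_0$, $u_j^0$ and $U_j$ in these units. Suppose that the continuous solution of*

$$D(t)=h(t)+K\int_0^t\frac{\ln D(t')}{\sqrt{t-t'}}\,dt',\qquad K=\sqrt{2\pi}\,g(\theta),\tag{6}$$

*is positive on $[0,t_1]$. Then, for solutions of (4) with data (5), the minimum distance $\delta(t)$ converges to $D(t)$ uniformly on $[0,t_1]$ as $\Lambda\to\infty$.*

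The cutoff μ, which may be arbitrarily small, does not appear in (6).

## Scaling regimes

### A. The two scalings and their crossover

Assume that the free motion closes the gap. By this we mean that $h$ is $C^1$, reaches zero in finite time, and until then has speed $V(t)=-h'(t)\in[V_{\min},V_{\max}]$ with $V_{\min}>0$.

**Theorem 2.**

*(i) The equation*

$$Q(x)=1+\frac{\sqrt2}{\pi}\int_x^\infty\left(\int_x^y\frac{dz}{Q(z)}\right)^{-1/2}\frac{dy}{y}\tag{7}$$

*has exactly one solution lying between positive multiples of $1+1/x$. Define Φ by $\int_0^{\Phi(t^*)}dx/Q=t^*$. Then*

$$t^*+\sqrt{2t^*}\le\Phi(t^*)\le t^*+2\sqrt{2t^*}.$$

*Moreover, $\Phi\sim\sqrt{2t^*}$ as $t^*\to0$, and $\Phi=t^*+2\sqrt{2t^*}+O(\ln t^*)$ as $t^*\to\infty$.*

*(ii) The solution of (6) decreases to zero at a finite time $t_r$. For every such $h$,*

$$D(t)\sim\pi K\sqrt{t_r-t}\qquad(t\to t_r).$$

*(iii) Consider any family of drives with $V_{\min}\to\infty$ and $V_{\max}/V_{\min}\to1$. Put $V=V_{\max}$ and $\delta_c=\pi^2K^2/(2V)$. Then, locally uniformly in $t^*$,*

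$$D(t_r-\delta_ct^*/V)/\delta_c\to\Phi(t^*).$$

The condition $V_{\min}\to\infty$ says that $\delta_0\gg\delta_c$. Since $\pi^2K^2\delta_0^2/t_0=8\pi^2g^2\kappa/\Lambda^3$, restoring units gives (1)–(3).

The two theorems combine as follows. Prescribe any finite number of decades around $\delta_c$ and any relative accuracy. If $\delta_0/\delta_c$ is large enough, and then Λ is large enough, solutions of (4) follow (2) over that range to that accuracy.

If the drive is the self-induced speed $V=\kappa\Lambda/(4\pi R)$ of a strand with radius of curvature $R$, then

$$\delta_c=\frac{16\pi^3g^2}{\Lambda^4}\,R .\tag{8}$$

The crossover length is thus parametrically smaller than the radius that drives the motion.

### B. The role of line tension

The square-root law is usually explained by the estimate $\dot\delta\propto-\kappa/\delta$. For skew lines, however, the mutual velocity at the closest points is perpendicular to the separation vector. In addition, the total force between straight skew lines is independent of δ, as for current-carrying wires.

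The dependence on δ appears at second order, because each vortex bends the other. In units of the line tension, this bending adds a force $2\pi g\,\varepsilon^2\ln(\delta/\delta_0)$, which grows more attractive as the gap closes, whatever the angle. The vortices respond through Kelvin waves of length of order $\Lambda^2\delta$, on which the force acts at a point. This response produces the memory kernel in (6).

### C. The role of the core logarithm

The theorems take $\Lambda\to\infty$ over a fixed range of $\delta/\delta_0$, and give no rate of convergence. The bending found in SI.4 changes the cosine of the local crossing angle by $(4/\Lambda)\ln(\delta/\delta_0)$. At fixed Λ we therefore expect (1) to give way eventually to the antiparallel regime of [9,10].

In helium, with $\Lambda\approx13$, this drift is about 0.7 per decade, so only orders of magnitude can be compared. Equation (1) gives $A\approx0.19$, $0.36$ and $0.80$ at $\theta=90^\circ$, $120^\circ$ and $135^\circ$, which brackets the range in [15]. Equation (8) gives $\delta_c\approx0.017g^2R$. The VF ring–line simulation of [5] has its crossover at about 0.05 times the initial ring radius.

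After a reconnection, local induction makes a corner recede as $(\Lambda\kappa t)^{1/2}$ [16]. Comparison with (1) suggests that the separation prefactor exceeds the approach prefactor by a factor of order $\Lambda^2$, in the direction observed in [7,15]. This last remark is heuristic.

## Conclusions

In the thin-core limit of the VF equations, the approach of two vortices at any crossing angle reduces to the scalar equation (6). Both scalings reported in [5] follow from it, together with the prefactor, the crossover length and a unique crossover function. Our results concern asymptotically straight filaments before reconnection. They do not cover the merging of the cores or the subsequent separation.

---

# Supporting Information

## SI.1: Setting and the balanced crossing

Write $\langle s\rangle=1+|s|$, $\rho=1+|s|+|\sigma|$ and $(f,\varphi)=\sum_j\int f_j\cdot\varphi_j\,ds$. The $L^2$ norm is $\|\cdot\|$. Let $\bar\varphi$ be the mean of φ on $[-1,1]$ and $\tilde\varphi=\varphi-\bar\varphi$. The Hardy and Cauchy–Schwarz inequalities give

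$$\|\tilde\varphi/\langle s\rangle\|+\sup\frac{|\tilde\varphi|}{\langle s\rangle^{1/2}}\le C\|\varphi'\|.\tag{S1}$$

In our units, (4) reads

$$\varepsilon^4\partial_tX=T\times T'+\varepsilon v+\varepsilon^4U+\alpha T,\qquad v_j=\tfrac12\sum_k\int\nabla\Gamma_{jk}\times X_k'\,d\sigma,\tag{S2}$$

where α preserves arclength.

Call a pair of curves *admissible* if, for some fixed $c_0>0$,

$$|X_j'|\le2,\qquad |X_1(s)-X_2(\sigma)|\ge c_0\rho,\qquad 1+|X_j(s)-X_j(\sigma)|\ge c_0\langle s-\sigma\rangle .$$

Let $L=\varepsilon^{-4}$ and $\Gamma^L_{jk}=\chi(|x|/L)\Gamma_{jk}$, where χ is smooth, equals 1 on $[0,1]$ and vanishes beyond 2. Split $v=v^L+v^{\rm far}$ accordingly. Write $v^L\times X'=F(X)+N(X)$, where $F$ is the mutual part and $N$ is the self-induced part. Integration by parts gives $(F(X),\varphi)=-DW(X)\varphi$, with

$$W(X)=\tfrac12\iint X_1'(s)\cdot X_2'(\sigma)\,\Gamma^L_{12}(X_1-X_2)\,ds\,d\sigma .$$

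For constant vectors $a=(a_1,a_2)$, the lines $S+a$ have gap $d=1+\sum_j a_j\cdot z_j$. Their closest points are at parameters $s_j(a)$, which are linear in $a$. The field of a straight vortex gives their untruncated mutual force:

$$f_j^a=\frac{q\,n_j+d\cos\theta\,z_j}{q^2+d^2},\qquad q=(s-s_j)\sin\theta,\qquad n_j=\frac{\cos\theta\,e_j-e_{3-j}}{\sin\theta}.$$

The vectors $e_j,n_j,z_j$ are orthonormal. A primitive of $f_j^a$ in $s$ is

$$\Pi_j^a=\frac1{\sin\theta}\left[\tfrac12\ln(q^2+d^2)\,n_j+\cos\theta\arctan(q/d)\,z_j\right].\tag{S3}$$

Define $Y$ by $Y'=-\Pi^0$ and $Y(0)=0$.

**Lemma 1.** *For small ε there is an admissible pair $X^0=S+y$, parametrised by arclength, such that*

$$(X^0)''+\varepsilon F(X^0)+\varepsilon N(X^0)=0,$$

$$y(0)=y'(0)=0,\qquad |y''|\le B\varepsilon e^{-|s|/L}/\langle s\rangle,\tag{S4}$$

*with $B$ independent of ε. Moreover, $y/\varepsilon\to Y$ locally uniformly.*

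*Proof.* The functions satisfying (S4) form a convex set, compact in the norm $\sup|y'|$. They obey $|y'|\le CB\varepsilon\ln L=o(1)$, so $X=S+y$ is admissible.

The mutual part of $v^L$ is $O(1/\langle s\rangle)$ and vanishes for $|s|>CL$. It is therefore at most $C_1e^{-|s|/L}/\langle s\rangle$, with $C_1$ independent of $B$.

For the self-induced part, use

$$X(s)-X(\sigma)-(s-\sigma)X'(\sigma)=\int_\sigma^s(s-r)y''(r)\,dr .$$

Integrating first over σ bounds this part by

$$C\int_{|s-r|\le CL}\frac{|y''(r)|}{\langle s-r\rangle}\,dr\le CB\varepsilon\ln L\;\frac{e^{-|s|/L}}{\langle s\rangle}.$$

Take $B=2C_1$. Solve the linear equation $\hat T_j'=-\varepsilon v_j^L\times\hat T_j$ with $\hat T_j(0)=e_j$, and put $\hat y_j=\int_0^s(\hat T_j-e_j)$. Then $|\hat T_j|=1$, and $y\mapsto\hat y$ maps the set continuously into itself. Schauder's theorem gives a fixed point. Finally, $y''/\varepsilon\to-f^0$ by dominated convergence. ∎

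Write $X=X^0+w$. If $\|w'\|\le1$, then (S4) gives $\|T(\cdot+r)-T\|\le C\langle r\rangle^{1/2}$. Every term of the self-induction integrand, and of its $s$-derivative, contains $T(s)\times T(\sigma)$ or $(X(s)-X(\sigma))\times T(\sigma)$. At fixed $r=\sigma-s$, these have $L^2$ norms at most $C\langle r\rangle^{1/2}$ and $C\langle r\rangle^{3/2}$ respectively. The mutual part is bounded directly using admissibility. It follows that $v\in H^1$ and

$$|v^{\rm far}|\le C/L,\qquad\|(v^{\rm far})'\|\le CL^{-3/2}.\tag{S5}$$

In the same way, $|v'|\le C$ and $\|v''\|\le C(1+\|T'\|)$.

By a *solution* we mean an admissible solution of (S2) with $w'$ continuous and $T'$ locally bounded in time, both with values in $L^2$. The tangential speed $\alpha=-\varepsilon T\cdot v+\varepsilon\int^sT'\cdot v+\text{const}$ is then bounded in $s$.

For smooth data, meaning $T'\in H^k$ for all $k$, solutions exist by the usual splitting argument. Alternate short steps of local induction with short steps of the remaining flow. The first is globally solvable and conserves $\|T'\|$, by Hasimoto's transformation to the cubic Schrödinger equation [17]. The second is an ordinary differential equation with smooth kernels, along which

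$$\frac{d}{dt}\|T'\|^2\le C_\varepsilon\int\big(|v'||T'|^2+|v''||T'|\big)\le C_\varepsilon(1+\|T'\|^2).$$

These bounds are independent of the step and make $X$ and $w'$ equicontinuous in time. Along a subsequence, $T$ converges locally uniformly and $T'$ converges weakly, which suffices to pass to the limit in (S2). The solution continues as long as admissibility and $\|w'\|<1$ persist. Uniqueness is not needed below.

## SI.2: Interaction estimates

Let $\mathcal K$ be a compact convex set of translations $a$, containing 0, on which $d>0$. Suppose that

$$a:=\bar w\in\mathcal K,\qquad\|w'\|\le M\varepsilon,\qquad |X'|\le 1.\tag{S6}$$

By (S1) and (S4), all the pairs of curves used below are admissible for small ε. Terms $o(1)$ are uniform under (S6). Constants $C$ do not depend on $M$, provided ε is small enough in terms of $M$.

Let $\Delta F=F(X^0+w)-F(X^0)$, and define $\Delta N$ likewise. Let $\partial_b$ denote the derivative under a constant translation $b=(b_1,b_2)$.

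The force $N$ is minus the gradient of $\frac14\sum_j\iint X_j'\cdot X_j'\,\Gamma_{jj}^L$. This integral diverges, but its second variation $\mathcal B(X)$ converges, as shown below. We set $(\Delta N,\varphi)=-\int_0^1\mathcal B(X^0+\lambda w)[w,\varphi]\,d\lambda$, which is the ordinary pairing when φ has compact support.

**Lemma 2.** *Under (S6):*

*(a)* $\|\langle s\rangle(\Delta F-f^a+f^0)\|=o(1)$;

*(b)* $(\Delta F,b)=\varepsilon(\partial_bf^a-\partial_bf^0,Y)+(\partial_bf^a,\tilde w)+o(\varepsilon)|b|$;

*(c)* $|(\Delta N,\varphi)|\le C\ln L\,\|w'\|\,\|\varphi'\|$.

*Proof.* On admissible curves, $n$ translation derivatives of $F$ are $O(\langle s\rangle^{-1-n})$, uniformly in $L$.

(a) Put $k=|w'|+|\tilde w|/\langle s\rangle$. The mean value theorem gives

$$\langle s\rangle\,|F(X^0+w)-F(X^0+a)|\le Ck(s)+C\int\frac{k(\sigma)}{\rho}\,d\sigma .$$

The kernel $1/\rho$ is bounded on $L^2$ by Hilbert's inequality. By (S1), the right side therefore has norm $O(M\varepsilon)$. The remaining difference $F(X^0+a)-F(X^0)$ is $O(\langle s\rangle^{-2})$ and tends pointwise to $f^a-f^0$. Dominated convergence gives (a).

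(b) Since $D^2W$ is symmetric, the variation of $(F(X),b)$ in a direction φ equals $(\partial_bF(X),\varphi)$. Hence

$$\begin{aligned}(\Delta F,b)={}&(F(S+a)-F(S),b)\\&+\int_0^1\big(\partial_bF(S+a+\lambda y)-\partial_bF(S+\lambda y),\,y\big)\,d\lambda\\&+\int_0^1\big(\partial_bF(X^0+a+\lambda\tilde w),\,\tilde w\big)\,d\lambda .\end{aligned}$$

The $a$-derivative of the first term is a multiple of the integral of a second derivative of $\Gamma_{12}^L$ over a plane that misses the origin. For $1/|x|$ this integral vanishes, because tangential derivatives integrate to zero and $1/|x|$ is harmonic. The truncation changes it by $O(1/L)=o(\varepsilon)$.

In the second term, the first factor is $O(\langle s\rangle^{-3})$ and $|y|/\varepsilon\le C\langle s\rangle\ln(2+|s|)$. Dominated convergence gives $\varepsilon(\partial_bf^a-\partial_bf^0,Y)+o(\varepsilon)$.

In the third term, $\partial_bF$ is $O(\langle s\rangle^{-2})$ and tends to $\partial_bf^a$ in $L^2_{\rm loc}$. It therefore converges in $L^2$ with weight $\langle s\rangle$. By (S1), the term equals $(\partial_bf^a,\tilde w)+o(\varepsilon)$.

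(c) Put $r=\sigma-s$. Each term of $\mathcal B[w,\varphi]$ contains a kernel derivative of order $n\le2$, which is $O(\langle r\rangle^{-1-n})$ and supported in $|r|\le CL$. It also contains one factor from $w$ and one from φ. Of these two factors, $n$ are increments over the distance $r$ and the others are derivatives. Since $\|w(\cdot+r)-w\|\le|r|\|w'\|$, Cauchy–Schwarz at fixed $r$ leaves $\int_{|r|\le CL}dr/\langle r\rangle\le C\ln L$. ∎

Splitting $\varphi=\tilde\varphi+\bar\varphi$ and using (a) and (b) gives

$$|(\Delta F,\varphi)|\le C\|\varphi'\|+C(1+M)\varepsilon|\bar\varphi|.\tag{S7}$$

## SI.3: Energy bound

Choose the origin of arclength at each time so that $a_j\cdot e_j=0$. This changes only α. The choice is unique and Lipschitz in time, because the mean of $X_j\cdot e_j$ over an interval of length 2 increases at rate $1+o(1)$ as the interval is shifted.

After tangential terms are absorbed into α, (S2) becomes

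$$\varepsilon^4\partial_tX=T\times G+\beta+\alpha T,\qquad G=X''+\varepsilon(F+N)=w''+\varepsilon(\Delta F+\Delta N).\tag{S8}$$

Here $G\perp T$ and $\beta=\varepsilon^4U+\varepsilon v^{\rm far}$. By (S5), $\beta=\varepsilon^4U+O(\varepsilon^5)$ and $\|\beta'\|\le C\varepsilon^7$.

Define the energy relative to $X^0$ by

$$E(w)=\tfrac12\|w'\|^2-\varepsilon\int_0^1\big((\Delta F+\Delta N)|_{\lambda w},\,w\big)\,d\lambda .$$

Because $F$ and $N$ are gradients,

$$DE(w)\varphi=(w',\varphi')-\varepsilon(\Delta F+\Delta N,\varphi),$$

which equals $-(G,\varphi)$ for φ of compact support.

The term $T\times G\in L^2$ in (S8) does no work. Neither does $\alpha T$: it is bounded with derivative in $L^2$, so it is a limit of its cutoffs in the norm $|\bar\varphi|+\|\varphi'\|$. The chain rule, justified by mollifying in time, gives $\varepsilon^4\dot E=DE(w)\beta$.

By (S7) and Lemma 2(c), as long as (S6) holds,

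$$|\dot E|\le C(1+M)\varepsilon^2,\qquad\big|E-\tfrac12\|w'\|^2\big|\le C(1+M)\varepsilon^2 .$$

Hence $\|w'\|^2\le[M_0^2+C(1+M)(1+t_1)]\varepsilon^2$ for $t\le t_1$. Fix $M$ so that the bracket is less than $M^2/4$.

By continuity, (S6) holds up to the time $t_\varepsilon$, defined as the smaller of $t_1$ and the first time at which $a$ reaches $\partial\mathcal K$.

## SI.4: Proof of Theorem 1

We use a geometric weak formulation of the kind employed by Jerrard and Smets [18]. Fix $j$ and put $x=X_j\cdot e_j$. For a smooth compactly supported function ψ with values perpendicular to $e_j$, let

$$I(X)=\int\psi(x)\cdot X_j\;x'\,ds,\qquad\varphi=\psi(x(s))\times e_j .$$

The variation of $I$ in a direction ξ is $\int\varphi\cdot(\xi\times X_j')\,ds$. Thus (S8) gives

$$\varepsilon^4\dot I=-(w',\varphi')+\varepsilon(\Delta F+\Delta N,\varphi)+(\beta\times T,\varphi).\tag{S9}$$

We apply this identity on two scales. On both, the $\Delta N$ term vanishes in the limit by Lemma 2(c).

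**Outer scale.** Let $u^\varepsilon_j(\eta,t)$ be the part of $w_j(\eta/\varepsilon^2,t)$ normal to $e_j$, held constant after $t_\varepsilon$. Then $\|\partial_\eta u^\varepsilon\|\le M$ and $u^\varepsilon(0,t)=a+o(1)$.

Use the test function $\psi(\varepsilon^2x)$. On its support, $\varepsilon^2x\to\eta$ uniformly and $X_j'\to e_j$ in $L^2(d\eta)$. Integrating the variation of $I$ from $X^0$ to $X$ gives

$$\varepsilon^2[I(X)-I(X^0)]=\int\psi\cdot u_j^\varepsilon\,d\eta+o(1).$$

Let $b$ equal $\psi(0)\times e_j$ on filament $j$ and zero on the other. Then $|\varphi-b|\le C\min(1,\varepsilon^2\langle s\rangle)$. It follows that $\|(\varphi-b)/\langle s\rangle\|=O(\varepsilon)$ and $(f^a-f^0,\varphi-b)=O(\varepsilon^2|\ln\varepsilon|)$. By Lemma 2(a), $(\Delta F,\varphi-b)=o(\varepsilon)$.

Dividing (S9) by $\varepsilon^2$ and using Lemma 2(b), we obtain

$$\varepsilon^2\dot I=-\int(\psi'\times e_j)\cdot\partial_\eta u_j^\varepsilon\,d\eta+\int\psi\cdot U_j\,d\eta+P^\varepsilon+o(1),\tag{S10}$$

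$$P^\varepsilon=(\partial_bf^a-\partial_bf^0,Y)+(\partial_bf^a,\tilde w/\varepsilon).$$

The right side of (S10) is bounded. The pairings of $u^\varepsilon$ with test functions are therefore within $o(1)$ of uniformly Lipschitz functions of time. Together with the bound on $\partial_\eta u^\varepsilon$, this gives compactness by the Arzelà–Ascoli argument.

Along a subsequence, $t_\varepsilon\to t_\infty$, $u^\varepsilon\to u$ locally uniformly, and $a\to u(0,t)$ uniformly. Also, $\tilde w/\varepsilon$ converges weak-∗ to some $Z$ with $Z'\in L^\infty_tL^2_s$.

**Inner scale.** Now keep ψ fixed and divide (S9) by ε. Since $I(X)-I(X^0)$ is bounded, the left side tends to zero as a distribution in time. Also $\varphi\to\psi(s)\times e_j$ in $H^1$. By Lemma 2(a), the normal part of $Z$ satisfies $Z_\perp''+f^a-f^0=0$ for almost every $t<t_\infty$.

Both $Z'$ and $\Pi^a-\Pi^0$ belong to $L^2$, which fixes the constant of integration:

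$$Z_\perp'=-(\Pi^a-\Pi^0).$$

The first-order tilt of the filaments is thus $\varepsilon(Y+Z_\perp)'=-\varepsilon\Pi^a$. At $q=0$ it changes $T_1\cdot T_2$ by $2\varepsilon\ln d$, as quoted in the main text.

**The force.** The vector $\partial_bf_j^a$ is normal to $e_j$, so only $Z_\perp$ enters the weak limit $P$ of $P^\varepsilon$. We have $\partial_b\Pi^a=O(\langle s\rangle^{-1})$ and $\partial_b\Pi^a-\partial_b\Pi^0=O(\langle s\rangle^{-2})$. Integration by parts therefore produces no boundary terms, and

$$P=(\partial_b\Pi^a-\partial_b\Pi^0,\Pi^0)+(\partial_b\Pi^a,\Pi^a-\Pi^0)=\sum_j\int\big(\Pi_j^a\cdot\partial_b\Pi_j^a-\Pi_j^0\cdot\partial_b\Pi_j^0\big)\,ds .$$

The derivative $\partial_b$ acts through $s_j$ and through $d$, with constant coefficients. The $s_j$ part is a multiple of $\partial_s(|\Pi_j^a|^2-|\Pi_j^0|^2)$, which integrates to zero. For the $d$ part, (S3) gives

$$\Pi_j\cdot\partial_d\Pi_j=\frac{\frac d2\ln(q^2+d^2)-\cos^2\theta\;q\arctan(q/d)}{\sin^2\theta\,(q^2+d^2)} .$$

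Rescaling $q$ by $d$ shows that, as $H\to\infty$,

$$\int_{-H}^{H}\frac{d\,\ln(q^2+d^2)}{2(q^2+d^2)}\,dq=\pi\ln d+c_1+o(1),\qquad\int_{-H}^H\frac{q\arctan(q/d)}{q^2+d^2}\,dq=\pi\ln\frac Hd+c_2+o(1),$$

with $c_1,c_2$ independent of $d$. Subtract the values at $d=1$, use $ds=dq/\sin\theta$, and sum over both filaments. The result is

$$P=2\pi g(\theta)\,\ln d\;\sum_jb_j\cdot z_j .$$

**The limit equation.** Equation (S10) becomes

$$\partial_tu_j=J_j\big[\partial_\eta^2u_j+2\pi g\ln d(t)\,z_j\,\delta_{\rm Dirac}(\eta)\big]+U_j^\perp,\qquad d=1+\sum_jz_j\cdot u_j(0,t).\tag{S11}$$

On the plane normal to $e_j$, the operator $J_j$ acts as $i$. Thus (S11) is a Schrödinger equation with a nonlinear point interaction. The reduction of such equations to Abel equations is standard [19], and they are known to arise from concentrated nonlinearities [20].

The propagator at $\eta=0$ is $(4\pi it)^{-1/2}$, and $\operatorname{Re}[i(4\pi it)^{-1/2}]=(8\pi t)^{-1/2}$. Duhamel's formula, summed over $j$, shows that $d$ solves (6) with

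$$K=\frac{4\pi g}{\sqrt{8\pi}}=\sqrt{2\pi}\,g .$$

Positive continuous solutions of (6) are unique, since the logarithm is locally Lipschitz. Hence $d=D$, and (S11) then determines $u$.

It remains to choose $\mathcal K$. Take the convex hull of a small closed neighbourhood of the path $u(0,t)$, $0\le t\le t_1$, determined by $D$. Because $d$ is affine in $a$, it is positive on $\mathcal K$. Along any convergent subsequence, $a(t_\varepsilon)$ tends to an interior point of $\mathcal K$. Therefore $t_\varepsilon=t_1$ for small ε, and the whole family converges.

By admissibility, the minimum distance is attained at bounded $s$ and σ. There $X-(S+a)\to0$ uniformly, so $\delta=d+o(1)$. ∎

## SI.5: Proof of Theorem 2

Let $\mathcal AQ$ denote the integral term in (7). Let $\mathcal A_HQ$ be the same term with upper limit $H$ in place of ∞. These operators are monotone and homogeneous of degree ½. Direct integration gives

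$$\mathcal A1=\sqrt{2/x},\qquad\mathcal A(1/x)=1/x .$$

**Fixed points.** If $Q$ is decreasing, then $\int_x^ydz/Q\ge(y-x)/Q(x)$, so $\mathcal AQ\le\sqrt{2Q/x}$. The decreasing function

$$Q_+=1+\frac{1+\sqrt{1+2x}}x$$

satisfies $Q_+=1+\sqrt{2Q_+/x}$. Hence $1+\mathcal AQ_+\le Q_+$. Also $1+\mathcal A(1+1/x)\ge1+1/x$.

For $m\in\{0,1\}$, the map $\mathcal T_m=m+\mathcal A$ therefore preserves the measurable functions lying between positive multiples of $m+1/x$. This set is complete in Thompson's metric $\sup|\ln(Q_1/Q_2)|$ [21]. If $Q_1\le\lambda Q_2$ with $\lambda\ge1$, then $\mathcal T_mQ_1\le\sqrt\lambda\,\mathcal T_mQ_2$. So $\mathcal T_m$ is a contraction with constant ½. Its unique fixed point is $1/x$ for $m=0$, and defines $Q$ for $m=1$.

**Bounds.** By monotonicity, $1+1/x\le Q\le Q_+$. The harmonic mean is superadditive, so Minkowski's inequality gives

$$[\mathcal A(Q_1+Q_2)]^2\ge(\mathcal AQ_1)^2+(\mathcal AQ_2)^2 .$$

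Applying this to $1+1/x$ yields

$$Q_-:=1+\frac{\sqrt{1+2x}}x\le Q\le Q_+ .\tag{S12}$$

The curve $x=t^*+\sqrt{2t^*}$ has speed $1+(1+\sqrt{1+2x})/(2x)\le Q_-$. The curve $x=t^*+2\sqrt{2t^*}$ has speed $1+(2+\sqrt{4+2x})/x\ge Q_+$. These comparisons prove the bounds on Φ.

For large $x$, (S12) gives $1/Q=1-\sqrt{2/x}+O(1/x)$. Integrating and inverting gives the expansion of Φ at infinity.

**Lemma 3.** *Let $Q_n=m_n+\mathcal A_{H_n}Q_n$ on $(0,H_n)$. Suppose that $H_n\to\infty$, that $0\le m_n\to m\in\{0,1\}$ uniformly, and that $C^{-1}\le Q_n/(m_n+1/x)\le C$. Then $Q_n$ converges pointwise to the fixed point of $\mathcal T_m$.*

*Proof.* At fixed $x$, the outer integrand is dominated by $C_x(y-x)^{-1/2}/y$, and $1/Q_n(z)\le Cz$. Put $\overline Q=\limsup Q_n$ and $\underline Q=\liminf Q_n$. Fatou's lemma and its reverse give $\overline Q\le\mathcal T_m\overline Q$ and $\underline Q\ge\mathcal T_m\underline Q$. Iterating $\mathcal T_m$ places $\overline Q$ below the fixed point and $\underline Q$ above it. ∎

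Apply Lemma 3 to $\ell Q(\ell x)$ as $\ell\to0$, with $m_n=\ell$ and $H_n=\infty$. This gives $xQ(x)\to1$ as $x\to0$, and hence $\Phi\sim\sqrt{2t^*}$. Part (i) is proved.

**The approach speed.** Since $\ln D(0)=0$, differentiating (6) gives, for $p=-D'$,

$$p(t)=V(t)+K\int_0^t\frac{p(t')}{D(t')}\frac{dt'}{\sqrt{t-t'}} .$$

To justify this step, solve the displayed equation by contraction, with $D=1-\int_0^tp$. The solution continues while $D$ stays away from zero. The resulting $D$ solves (6), so it is the solution of (6) by uniqueness.

The kernel is positive, so $p\ge V$ and $D\le h$. Thus $D$ decreases to zero at a finite time $t_r$.

Regard $p$ and $V$ as functions of $D$, and put $c=\pi^2K^2/2$. Then

$$p(D)=V+K\int_D^1\left(\int_D^y\frac{dz}{p(z)}\right)^{-1/2}\frac{dy}y .\tag{S13}$$

For any $\ell>0$, the function $Q_\ell(x)=\ell\,p(\ell x)/c$ therefore solves

$$Q_\ell=\ell V/c+\mathcal A_{1/\ell}Q_\ell .\tag{S14}$$

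For an upper bound, take $\ell=c/V_{\max}$. At $x=1/\ell$ we have $Q_\ell\le1<2Q_+$. If equality $Q_\ell=2Q_+$ ever held, then at the largest such point (S14) would give $Q_\ell\le1+\sqrt2(Q_+-1)<2Q_+$, a contradiction. Hence

$$p\le C(V_{\max}+c/D).\tag{S15}$$

For a lower bound, let ν be the minimum of $yp(y)$ on $[D,1]$, attained at $y_*$. If $y_*\ge\frac12$, then $\nu\ge V_{\min}/2$. Otherwise, (S13) at $y_*$ gives

$$\nu\ge K\sqrt{2\nu}\,\arccos y_*\ge\frac{\pi K}{3}\sqrt{2\nu},$$

so $\nu\ge4c/9$. Thus

$$p\ge V_{\min},\qquad Dp\ge\min(V_{\min}/2,\,4c/9).\tag{S16}$$

**Parts (ii) and (iii).** Bounds (S15) and (S16) supply the hypotheses of Lemma 3 in both cases.

For a fixed drive, let $\ell\to0$ in (S14). Lemma 3 with $m=0$ gives $Dp(D)\to c$ as $D\to0$. Hence $D^2\sim2c(t_r-t)=\pi^2K^2(t_r-t)$, which is (ii).

For the family in (iii), take $\ell=c/V_{\max}=\delta_c$. Lemma 3 with $m=1$ gives $Q_\ell\to Q$. By dominated convergence,

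$$\frac{V_{\max}(t_r-t)}{\delta_c}=\int_0^{D/\delta_c}\frac{dx}{Q_\ell(x)}$$

converges, at fixed $D/\delta_c$, to $\Phi^{-1}(D/\delta_c)$. These functions are increasing and their limit is continuous and strictly increasing. Their inverses therefore converge locally uniformly, which is (iii). ∎
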